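# Converse extensionality from a least witness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg and Passmann proved that the converse extensionality principle $\mathsf{CE}_0$ holds in the apartness assemblies over every consistent typed combinatory algebra. We give a short proof directly from the definitions. The witness is the least number passing a single test, and when two least witnesses differ, the tests disagree at the smaller one. This replaces the published case analysis, closes a gap in it, and needs no choice theorem for the model. As a supplement, we show that the continuity hypothesis under which they obtain $\mathsf{CE}_1$ gives $\mathsf{CE}_n$ for all $n$.

## 1. Introduction

Write $0$ for the type of natural numbers and $n+1$ for $n\to0$. *Converse extensionality* is the principle

$$
\mathsf{CE}_n:\qquad \exists X\,\forall \Phi^{n+2}\,\forall f^{n+1},g^{n+1}\ \bigl(\Phi f\neq\Phi g\to f(X\Phi fg)\neq g(X\Phi fg)\bigr).
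$$

It arises as the Dialectica interpretation of extensionality.

**Previous results.** Howard [4] showed that no term of Gödel's $T$ witnesses $\mathsf{CE}_0$, although the extensional continuous functionals contain witnesses for all $\mathsf{CE}_n$. Van den Berg and Passmann [2] associated with each consistent typed combinatory algebra $\mathcal T$, including the term model of $T$, a category $\mathbf{ApAsm}_{\mathcal T}$ of apartness assemblies. Their main result is the following.

**Theorem 1** ([2, Theorem 4.10]). *For every consistent typed combinatory algebra $\mathcal T$, the principle $\mathsf{CE}_0$ holds in $\mathbf{ApAsm}_{\mathcal T}$.*

They also obtain $\mathsf{CE}_1$ when $\mathcal T$ has a modulus of continuity [2, Theorem 4.13]. Van den Berg [1] later interpreted converse extensionality at all types, without continuity, by allowing the witness to be non-extensional. That does not give Theorem 1, whose difficulty is that $X$ must itself reflect apartness. I know of no proof of Theorem 1 other than the one in [2].

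**What is new.** Section 3 gives a simpler proof of Theorem 1 in its full generality. The witness, and the idea of computing it by bounded search, come from [2]. The verification is new in two respects.

1. We describe the witness as the least solution of one test, with no default value. Reflection of apartness then follows from minimality.
2. We read off the morphism of assemblies directly. This removes the axiom of choice in the model, the theory of basic assemblies behind it, and the calculation of realizers for quantified formulas.

Section 4 compares the two proofs. Section 5, which Theorem 1 does not need, extends [2, Theorem 4.13] from $n=1$ to all $n$. All arguments are constructive.

## 2. Definitions

We recall the model from [2]. Typed combinatory algebras and their assemblies are due to Longley (see [5]). We use only the constructions that give Theorem 1 its meaning.

**Computability.** A *typed combinatory algebra* (tca) $\mathcal T$ has types closed under $\to$, $\times$ and $+$, including types $\bot$, $\top$ and $N$. Each type $S$ has a set $|S|$ of elements, and application is total. There are an element $\mathsf t\in|\top|$ and the usual combinators for $\lambda$-abstraction, pairs, sums, zero, successor and recursion. The tca is *consistent* if $0\ne1$. The numerals are then distinct, and we identify them with $\mathbb N$. We do not assume that $\mathcal T$ is extensional or that every element of $|N|$ is a numeral.

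Call an operation *computable* if a single element of $\mathcal T$ performs it on all the indicated inputs. The combinators provide primitive recursion, and hence bounded search and definition by cases on equality of numbers.

**Apartness types.** An *apartness type* $\mathcal A$ consists of an inhabited set $A\subseteq|T_A|$, an inhabited type $T_A^-$, and a relation $z:a\mathrel{\#}a'$ between $z\in|T_A^-|$ and $a,a'\in A$. We read this as "$z$ is evidence that $a$ and $a'$ are apart". The relation must be irreflexive, and computably symmetric and cotransitive. Write $a\sim a'$ if there is no evidence for $a\mathrel{\#}a'$.

A *premorphism* $u:\mathcal A\to\mathcal B$ is a pair in $\mathcal T$. Its first component maps $A$ to $B$, and is written $a\mapsto ua$. Its second component, the *reflector* $u^-$, takes $a$, $a'$ and evidence for $ua\mathrel{\#}ua'$ to evidence for $a\mathrel{\#}a'$. In particular, premorphisms preserve $\sim$.

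We need three constructions.

- $\mathcal N$ has the natural numbers as elements. Any element of $|\top|$ is evidence that two distinct numbers are apart.
- $\mathcal A\times\mathcal B$ has the elements whose projections lie in $A$ and $B$. Evidence is evidence for one coordinate, tagged by $\mathsf{inl}$ or $\mathsf{inr}$.
- $\mathcal A\to\mathcal B$ has the premorphisms as elements. Evidence for $u\mathrel{\#}v$ is a point $a\in A$ paired with evidence for $ua\mathrel{\#}va$.

Put $\mathcal A_0=\mathcal N$ and $\mathcal A_{n+1}=(\mathcal A_n\to\mathcal N)$. Evidence in $\mathcal N$ carries no information, so for maps into $\mathcal N$ we write $u^-(a,a')$ for $u^-aa'\mathsf t$. The reflectors we construct will ignore their third argument.

**Assemblies.** The apartness types form a tca with $|\mathcal A|=A/{\sim}$ and application $[u][a]=[ua]$. The category $\mathbf{ApAsm}_{\mathcal T}$ consists of the assemblies over this tca. An *assembly* is a set of points together with an apartness type $\mathcal A$ and, for each point, an inhabited set of *realizers* in $|\mathcal A|$. A morphism is a function $h$ on points that is *tracked* by some premorphism $u$: whenever $[a]$ realizes $p$, the class $[ua]$ realizes $h(p)$.

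The type $0$ is interpreted by the assembly $\mathbf A_0$ with points $\mathbb N$, in which $[k]$ realizes $k$. The type $n+1$ is interpreted by the assembly $\mathbf A_{n+1}$ of morphisms $\mathbf A_n\to\mathbf A_0$, each realized by its trackers in $|\mathcal A_{n+1}|$. Products are realized coordinatewise. Intuitionistic logic is interpreted by subobjects as usual. In particular, an equation denotes an equalizer: the set of points where it is true, with the inherited realizers.

## 3. Proof of Theorem 1

Let $\mathcal D=\mathcal A_2\times\mathcal A_1\times\mathcal A_1$. Call a number $k$ *good* for $a=(\Phi,f,g)\in D$ if

$$
fk=gk\ \Longrightarrow\ \Phi f=\Phi g. \tag{$*$}
$$

This is a computable test.

**Step 1. The least good number is computable.** If $\Phi f=\Phi g$, then $0$ is good. Otherwise $\mathsf{fst}(\Phi^-(f,g))$ is a number at which $f$ and $g$ differ, so it is good. We can therefore compute a good number, and a search bounded by it computes

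$$
Fa=\text{the least number that is good for }a.
$$

**Step 2. $F$ has a reflector.** Let $a=(\Phi,f,g)$ and $a'=(\Phi',f',g')$ satisfy $Fa\neq Fa'$, and put $m=\min(Fa,Fa')$. By minimality, $m$ is good for exactly one of $a$ and $a'$. So the four numbers occurring in $(*)$ cannot all be the same for both, and one of the following six equations fails:

$$
fm=f'm,\qquad \Phi f=\Phi'f=\Phi'f',\qquad gm=g'm,\qquad \Phi g=\Phi'g=\Phi'g'.
$$

Each failure supplies evidence for one coordinate:

| Failure | Evidence |
|---|---|
| $fm\ne f'm$ | $(m,\mathsf t):f\mathrel{\#}f'$ |
| $\Phi f\ne\Phi'f$ | $(f,\mathsf t):\Phi\mathrel{\#}\Phi'$ |
| $\Phi'f\ne\Phi'f'$ | $(\Phi')^-(f,f'):f\mathrel{\#}f'$ |

The same three rows apply with $g,g'$ in place of $f,f'$. Let $F^-(a,a')$ test the six equations and return the evidence for the first failure, tagged with its coordinate. This is computable, so $F$ is a premorphism $\mathcal D\to\mathcal N$.

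**Step 3. $F$ tracks the witness.** Let $p$ be a point of $\mathbf A_2\times\mathbf A_1\times\mathbf A_1$. It is a triple of functions, so $(*)$ makes sense for $p$. If $[a]$ realizes $p$, then by the definition of tracking the four numbers in $(*)$ are the same for $p$ as for $a$, for every $k$. Hence $p$ has a least good number, and it equals $Fa$. Thus $F$ tracks the map

$$
\mathbf A_2\times\mathbf A_1\times\mathbf A_1\to\mathbf A_0,\qquad p\mapsto\text{the least number that is good for }p.
$$

Curry this morphism to a global element $X$ of type $2\to1\to1\to0$. By $(*)$, the equalizer interpreting $f(X\Phi fg)=g(X\Phi fg)$ is a subset of the one interpreting $\Phi f=\Phi g$. Both carry the inherited realizers, so the identity tracks the inclusion. Therefore

$$
f(X\Phi fg)=g(X\Phi fg)\to\Phi f=\Phi g
$$

is valid in $\mathbf{ApAsm}_{\mathcal T}$. Contraposition and introduction of the quantifiers give $\mathsf{CE}_0$. ∎

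## 4. Comparison with the published proof

The proof in [2] first reduces $\mathsf{CE}_0$ to a $\forall\exists$ statement by the axiom of choice in the model (Theorem 3.7 there). This reduction rests on an embedding theorem, a lifting lemma, and results on basic assemblies and the natural numbers object (3.2–3.5 there). The proof then computes and simplifies the predicate interpreting the existential formula. Step 3 replaces all of this.

For the reflector, [2] treats $F$ as defined by cases: it is $0$ if $\Phi f=\Phi g$, and otherwise the first point where $f$ and $g$ differ. The output $0$ then has two meanings, which leads to a nested case analysis around the least *nonzero* output. With $(*)$, the value $0$ is a least witness like any other, and only $\min(Fa,Fa')$ has to be examined.

The published analysis also misses a case. It asserts that output $0$ forces either $f0\neq g0$ or $fk=gk$ for all $k$, and it always returns evidence about the $f$ or $g$ coordinate. But take

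$$
fk=0,\qquad gk=k,\qquad \Phi h=0,\qquad \Phi'h=h1,
$$

with constant reflector $\mathsf t$ for $f,g$ and constant reflector $(1,\mathsf t)$ for $\Phi,\Phi'$. Then $F(\Phi,f,g)=0$ and $F(\Phi',f,g)=1$, while the two triples are apart only in their first coordinate. So evidence of the kind in the second row of our table is necessary.

## 5. Supplement: higher types

Following [2], a *modulus of continuity* in $\mathcal T$ is an element $M$ that assigns to $U\in|(N\to N)\to N|$ and $\alpha\in|N\to N|$ a number $MU\alpha$, such that $U\beta=U\alpha$ whenever $\beta$ agrees with $\alpha$ on the numbers below $MU\alpha$.

**Theorem 2.** *If a consistent tca $\mathcal T$ has a modulus of continuity, then $\mathsf{CE}_n$ holds in $\mathbf{ApAsm}_{\mathcal T}$ for every $n$.*

We run the proof of Theorem 1 along a dense sequence. Call a computable sequence $(e_j)$ in $A_n$ *dense* if, from $f,g\in A_{n+1}$ and $b\in A_n$, one can compute $j$ with $fe_j=fb$ and $ge_j=gb$.

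**Lemma 3.** *If $A_n$ has a dense sequence, then $\mathsf{CE}_n$ holds.*

*Proof.* Take $\mathcal D=\mathcal A_{n+2}\times\mathcal A_{n+1}\times\mathcal A_{n+1}$, and call $j$ good if $fe_j=ge_j$ implies $\Phi f=\Phi g$. In Step 1, when $\Phi f\ne\Phi g$, density applied to $b=\mathsf{fst}(\Phi^-(f,g))$ gives a good number. Step 2 is unchanged, with $e_m$ in place of $m$ in the equations and the table.

For Step 3, note that realizability is a bijection between $|\mathcal A_n|$ and the points of $\mathbf A_n$. This is clear for $n=0$. If it holds for $n$, then each class in $|\mathcal A_{n+1}|$ tracks exactly one function, and is determined by that function by the definition of $\sim$.

The map $j\mapsto e_j$ is a premorphism with constant reflector $\mathsf t$, since $e_i\mathrel{\#}e_j$ implies $i\neq j$. It therefore tracks a morphism $\mathbf e:\mathbf A_0\to\mathbf A_n$. Step 3 now applies, with $X$ obtained by currying the composite of the least-good-number map with $\mathbf e$. ∎

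It remains to construct dense sequences. We use the finite truncations familiar from the Kleene–Kreisel density theorem (see [5]), together with Grilliot's trick [3]. The additional point is that every functional constructed needs a reflector.

**Truncations.** Fix $k$. By induction on $n$, we define a number $L_n$, a coding map $c^n\in A_{n+1}$ with values below $L_n$, and elements $d^n_j\in A_n$ for $j\in\mathbb N$. Start with

$$
L_0=k+1,\qquad c^0x=\min(x,k),\qquad d^0_j=j.
$$

Then put $L_{n+1}=(k+1)^{L_n}$ and

$$
c^{n+1}b=\sum_{i<L_n}\min(k,\,b\,d^n_i)\,(k+1)^i,\qquad
d^{n+1}_jx=\bigl\lfloor j/(k+1)^{c^nx}\bigr\rfloor\bmod(k+1).
$$

These maps have reflectors. For $c^0$ use the constant $\mathsf t$. If $c^{n+1}b\ne c^{n+1}b'$, search for $i<L_n$ with $b\,d^n_i\ne b'd^n_i$ and return $(d^n_i,\mathsf t)$. The map $d^{n+1}_j$ factors through $c^n$, so it can use the reflector of $c^n$. For each $n$, all these data are computable from $k$ and $j$.

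For $x\in A_n$ put $x_{[k]}=d^n_{c^nx}$. Reading off a digit in base $k+1$ gives

$$
x_{[k]}=\min(x,k)\quad(x\in A_0),\qquad b_{[k]}x=\min(k,\,b\,x_{[k]})\quad(b\in A_{n+1},\ x\in A_n). \tag{1}
$$

**Lemma 4.** *Suppose $\mathcal T$ has a modulus of continuity $M$. For each $n$, from $f\in A_{n+1}$ and $b\in A_n$ one can compute a number $K_n(f,b)$ such that $fb_{[k]}=fb$ for all $k\ge K_n(f,b)$.*

*Proof.* Put $K_0(f,b)=b$. For the induction step, let $f\in A_{n+2}$ and $b\in A_{n+1}$. For $x\in A_n$ put $v(x)=\max(K_n(b,x),bx)$. By (1),

$$
b_{[k]}x=bx\quad\text{for all }k\geq v(x). \tag{2}
$$

Let $\alpha\in|N\to N|$ send numbers to numbers. Let $s(\alpha,r)$ be the least $k<r$ with $\alpha k\neq0$, or $r$ if there is none. Define $b_\alpha x=b_{[s(\alpha,v(x))]}x$. Then

$$
b_\alpha x=b_{[s(\alpha,r)]}x\quad\text{for all }r\ge v(x). \tag{3}
$$

Indeed, either $s(\alpha,r)=s(\alpha,v(x))$, or both are at least $v(x)$ and (2) applies.

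By (3), on any two inputs $x,y$ the map $b_\alpha$ agrees with $b_{[k]}$ for $k=s(\alpha,v(x)+v(y))$. Returning $b_{[k]}^-(x,y)$ therefore gives $b_\alpha$ a reflector, so $b_\alpha\in A_{n+1}$.

Both components of $b_\alpha$ are given by terms in $b$ and $\alpha$. Since application is total, $U=\lambda\alpha.\,fb_\alpha$ is an element of $|(N\to N)\to N|$, computable from $f$ and $b$. Let $\mathbf 0=\lambda i.0$, and put $K_{n+1}(f,b)=MU\mathbf 0$.

Let $\delta_k$ be the characteristic function of $\{k\}$. By (2) and (3), $b_{\mathbf 0}\sim b$ and $b_{\delta_k}\sim b_{[k]}$. If $k\geq MU\mathbf 0$, then $\delta_k$ agrees with $\mathbf 0$ below $MU\mathbf 0$. Hence $fb_{[k]}=U\delta_k=U\mathbf 0=fb$. ∎

*Proof of Theorem 2.* Enumerate the elements $d^n_j$, for all $k$ and $j$, using a primitive recursive pairing of $k$ and $j$. Given $f,g,b$, put $k=\max(K_n(f,b),K_n(g,b))$. Then $b_{[k]}$ occurs in the enumeration at the computable index $\langle k,c^nb\rangle$, and Lemma 4 gives $fb_{[k]}=fb$ and $gb_{[k]}=gb$. So the sequence is dense, and Lemma 3 applies. ∎
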